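\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\fdim}{fdim}

\title[Staircase words and discrete derivatives]{Staircase words and discrete derivatives of complexity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenfeld, Moreira and Zelmanov answered a question of Cassaigne by finding, below any superlinear function, a recurrent word whose complexity function does not satisfy $p'(n)=O(p(n)/n)$. Their proof depends on a general realization theorem for complexity functions. We give a direct proof, about half a page long, using one explicit binary word. A second choice of gaps in the same construction gives their examples of polynomial complexity.

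We also give short proofs of the other two theorems of their paper, on strictly ergodic subshifts and on the filter dimension of simple algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Words and complexity}
For an infinite word $w=w_1w_2\cdots$ over a finite alphabet, write
$$p_w(n)=\#\{\text{factors of $w$ of length $n$}\},\qquad p_w'(n)=p_w(n)-p_w(n-1).$$
These are the \emph{complexity function} of $w$ and its \emph{discrete derivative}. The large-scale behavior of $p_w$ is understood: Greenfeld, Moreira and Zelmanov \cite{GMZ1} determined which functions occur, up to rescaling the argument and the value. The derivative does not survive such rescaling, and less is known about it.

\subsection{Cassaigne's question}
By a theorem of Cassaigne \cite{Cas}, $p_w'$ is bounded whenever $p_w(n)=O(n)$. This suggests the estimate $p_w'(n)=O(p_w(n)/n)$ for all words of polynomial complexity. The leading result of \cite{GMZ2}, Theorem 1.1 there, is that the estimate fails as soon as any superlinear growth is allowed. Our main purpose is to give a simple proof of that result, in the following slightly stronger form.

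\begin{thm}\label{thm:main}
Suppose that $g\colon\N\to\N$ satisfies $g(n)/n\to\infty$. There are a recurrent word $w\in\{0,1\}^{\N}$ and integers $n_1<n_2<\cdots$ such that $p_w(n)\le g(n)$ for all large $n$, while
$$p_w(n_k)\le 2n_k\quad\text{and}\quad p_w'(n_k)\ge k\qquad\text{for all }k.$$
Consequently $p_w'(n)\ne O(p_w(n)/n)$.
\end{thm}

The proof in \cite{GMZ2} designs an auxiliary function with large jumps, converts it into a word by the realization theorem of \cite{GMZ1}, and concludes with a doubling inequality. The realization theorem, a long algorithm with several cases, carries the difficulty. We need none of these steps. Our word is the limit of
$$u_1=1,\qquad u_{k+1}=u_k\,0^{t_k}\,u_k\,0^{t_k+1}\cdots u_k\,0^{t_k+k}\,u_k,$$
with $t_k$ growing quickly. The gaps of consecutive lengths all contribute to the derivative at $n_k=t_k+k$. They have only just become visible at that length, so they contribute almost nothing to the complexity.

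Words of this shape are not new. They are rank-one staircase words, called elevated staircases by Creutz, Pavlov and Rodock \cite{CPR}, who studied their complexity through right special factors in connection with mixing. Counting right special factors by the gaps between $1$'s also appears in \cite{Ghe}. Our observation is that staircases with $t_k$ larger than $|u_k|$ prove Theorem \ref{thm:main} directly. Among recent related constructions, Greenfeld, Leemann, Moreira and Zelmanov \cite[Theorem 1.2]{GLMZ} use De Bruijn sequences to get $p_w(n)=O(n^a)$ with $p_w'(n)\neq O(n^{a-1})$ for each $a>1$. Bell \cite[Theorem 6.1]{Bell} uses independently chosen letters in sparse positions to build words of nearly linear complexity, for a different counting problem.

With other gaps, the same construction proves \cite[Theorem 1.2]{GMZ2}.

\begin{thm}\label{thm:poly}
Given $\varepsilon>0$, some recurrent binary word $w$ of polynomially bounded complexity satisfies
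$$\limsup_{n\to\infty}\frac{n^{\varepsilon}p_w'(n)}{p_w(n)}=\infty.$$
\end{thm}

The idea of putting two independent short words around a long run of zeros comes from \cite{GMZ2}. A self-similar version of it gives the stronger bound $p_w'(n)>\delta p_w(n)$ infinitely often \cite[Theorem 1.5]{GLMZ}, which we do not reprove. We use the idea once per stage and ignore the inner structure of all earlier stages.

\subsection{Strict ergodicity}
The remaining two theorems of \cite{GMZ2} are independent of the above, and they also have short proofs. A subshift is \emph{strictly ergodic} if it is minimal and has just one invariant probability measure. We write $f\preceq g$ when $f(n)\le Cg(Dn)$ for some constants $C,D$ and all large $n$.

\begin{thm}[{\cite[Theorem 1.3]{GMZ2}}]\label{thm:ergodic}
Each non-decreasing submultiplicative $f\colon\N\to\N$ satisfies $f(n)\preceq p_\X(n)\preceq nf(n)$ for some strictly ergodic $\Z$-subshift $\X$.
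\end{thm}

A sharper statement, derived from this construction, is in \cite{GLMZ}. We keep the doubling scheme of \cite{SB,GMZ1,GMZ2}, but select words by fixing some of their letters. Unique ergodicity then follows from the argument of Jacobs and Keane \cite{JK} for regular Toeplitz words.

\subsection{The filter dimension}
Let $A$ be a simple algebra generated by a finite-dimensional subspace $V\ni1$. Let $Ret(n)$ be the least $r$ such that $1$ lies in the linear span $V^raV^r$ for every nonzero $a\in V^n$. Bavula \cite{Bav} defined
$$\fdim(A)=\limsup_{n\to\infty}\frac{\log Ret(n)}{\log n}.$$

\begin{thm}[{\cite[Theorem 1.6]{GMZ2}}]\label{thm:filter}
Over any field $\kk$, each real $\alpha\ge1$ is the filter dimension of a finitely generated simple $\Z$-graded algebra of GK-dimension $2$.
\end{thm}

As in \cite{GMZ2}, we use the algebra of a minimal subshift, following Nekrashevych \cite{Nek}, and make the usual proof of simplicity quantitative. We replace the subshift built in \cite{GMZ2} by an irrational rotation, so that the estimates become statements about arcs on a circle.

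\section{Notation and two observations}

We write $|u|$ for the length of a finite word $u$, and $0^t$ for a run of $t$ zeros. A word $w\in\{0,1\}^\N$ is \emph{recurrent} if each of its factors occurs infinitely often. A word $v$ is \emph{right special} if $v0$ and $v1$ are both factors of $w$. Every factor extends to the right by at least one letter, so
\begin{equation}\label{eq:special}
p_w'(n)=\#\{\text{right special words of length }n-1\}.
\end{equation}

\begin{lem}\label{lem:gaps}
Let $t_1\le t_2\le\cdots$ be positive integers and let $u_1=1$. Suppose that each $u_{k+1}$ consists of two or more copies of $u_k$, separated by runs of at least $t_k$ zeros. Then $w=\lim u_k$ is recurrent, and at most $n+|u_k|$ of its factors of length $n$ avoid $0^{t_k}$. In particular,
\begin{equation}\label{eq:upper}
p_w(n)\le n+|u_k|\qquad\text{for }n<t_k.
\end{equation}
\end{lem}

\begin{proof}
Each $u_k$ is a proper prefix of $u_{k+1}$, so $w$ is defined. By induction, every $u_j$ with $j\ge k$ consists of copies of $u_k$ separated by runs of at least $t_k$ zeros. Hence so does $w$, which is therefore recurrent. A factor of length $n$ avoiding $0^{t_k}$ meets at most one of these copies, so it occurs in $0^nu_k0^n$. The latter word has $n+|u_k|+1$ windows of length $n$, and the first equals the last.
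\end{proof}

Note that $u_k$ begins and ends with $1$, and that $|u_k|\ge k$.

\section{Words of nearly linear complexity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_1=1$. Given $u_k$, choose $t_k$ so large that
$$t_k\ge |u_k|+(k+1)2^k\qquad\text{and}\qquad g(n)\ge(2k+5)n\ \text{ for all }n\ge t_k,$$
and put
$$u_{k+1}=u_k\,0^{t_k}\,u_k\,0^{t_k+1}\cdots u_k\,0^{t_k+k}\,u_k,\qquad n_k=t_k+k.$$
Then $t_{k+1}>|u_{k+1}|>t_k$, so Lemma \ref{lem:gaps} applies and $w=\lim u_k$ is recurrent.

\emph{The bound by $g$.} We have $|u_{k+1}|\le(k+2)(|u_k|+k+t_k)\le2(k+2)t_k$. For $t_k\le n<t_{k+1}$, inequality \eqref{eq:upper} gives
$$p_w(n)\le n+|u_{k+1}|\le(2k+5)n\le g(n).$$

\emph{The complexity at $n_k$.} A binary word of length $n_k$ containing $0^{t_k}$ is determined by the position of this run and by its other $k$ letters. There are thus at most $(k+1)2^k$ such words. Lemma \ref{lem:gaps} counts the remaining factors, and
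$$p_w(n_k)\le n_k+|u_k|+(k+1)2^k\le2n_k.$$

\emph{The derivative at $n_k$.} For $0\le i<k$, the word $u_k0^{t_k+i}$ occurs in $u_{k+1}$ followed by $1$, and also followed by $0$. Its length is at least $n_k$, and its suffix of length $n_k-1$ is right special. This suffix ends in exactly $t_k+i$ zeros, so the $k$ suffixes are distinct. By \eqref{eq:special}, $p_w'(n_k)\ge k$.

Thus $n_kp_w'(n_k)/p_w(n_k)\ge k/2$, which is unbounded.
\end{proof}

\section{Words of polynomial complexity}

\subsection{Construction}
Fix an integer $r\ge2$ with $1/r<\varepsilon$, and let $u_1=1$. Given $u=u_k$, choose a power of two $t=t_k>|u|$ with $2rt\log_2t\le t^r$. Put $d=r\log_2t$ and $N=2^d=t^r$. Let $X$ be the set of the $N$ words
$$0^tx_1\,0^tx_2\cdots0^tx_d,\qquad x_i\in\{u,0^{|u|}\}.$$
Their common length is $m=d(t+|u|)\le2dt\le N$. The set $Z=X0^NX$ consists of $N^2$ words $z_1,\dots,z_{N^2}$ of length $L=N+2m\le3N$. Define
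$$u_{k+1}=u\,0^L\,z_1\,0^L\,z_2\cdots0^L\,z_{N^2}\,0^L\,u.$$
Then $t_{k+1}>L>t_k$, so Lemma \ref{lem:gaps} applies and $w=\lim u_k$ is recurrent.

\subsection{Counting factors}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We have $|u_{k+1}|=2|u|+(2N^2+1)L\le11N^3=11t_k^{3r}$. By \eqref{eq:upper}, $p_w(n)\le12n^{3r}$ for $t_k\le n<t_{k+1}$. So $p_w$ is polynomially bounded.

A factor of length $L$ meets at most one of the blocks $u$, $z_i$ displayed above, also across different copies of $u_{k+1}$. Some member of $Z$ is a single $u$ padded with zeros. Hence every factor of length $L$ is a window of $0^Lz0^L$, for some $z=x0^Ny\in Z$. Say that it starts $i$ places to the right of the start of $z$, where $|i|\le L$. If $|i|\ge m$, the window misses $x$ or $y$, so this value of $i$ gives at most $N$ words. Any other value gives at most $N^2$ words. Therefore
$$p_w(L)\le2LN+2mN^2\le8mN^2.$$

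Now let $n=L-|u|+1$, so that $N\le n\le L$. Deleting the last $|u|$ letters from the words of $Z$ leaves $N^2/2$ distinct words of length $n-1$. Each can be followed both by $u$ and by $0^{|u|}$, so each is right special. Since $m\le2dt=2N^{1/r}\log_2N$, we get
$$\frac{p_w'(n)}{p_w(n)}\ge\frac{N^2/2}{8mN^2}\ge\frac1{32\,n^{1/r}\log_2n}.$$
As $k\to\infty$ we have $n\to\infty$, and the theorem follows from $1/r<\varepsilon$.
\end{proof}

\section{Strict ergodicity through Toeplitz patterns}

Let $f$ be as in Theorem \ref{thm:ergodic}. By Fekete's lemma, $f(n)^{1/n}$ converges to its infimum $\lambda\ge1$. If $\lambda>1$, then $\lambda^n\le f(n)\le f(1)^n$. In this case we use the classical fact that strictly ergodic subshifts of positive entropy exist \cite{Gri}. The complexity of such a subshift also lies between two growing exponentials, so $f\preceq p_\X\preceq f$. From now on, $\lambda=1$.

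\subsection{Construction}
For $k\ge0$ put $h_k=1+\lceil\log_2f(2^k)\rceil$ and $d_k=2h_k-h_{k+1}$. The assumptions on $f$ give $0\le d_k\le h_k$ and $h_k/2^k\to0$.

\begin{lem}\label{lem:holes}
For each $j$, there are infinitely many $k$ with $d_k\ge h_j$.
\end{lem}

\begin{proof}
Otherwise the numbers $b_k=h_k-h_j+1$, which are positive for $k\ge j$, satisfy $b_{k+1}\ge2b_k$ for all large $k$. This contradicts $h_k/2^k\to0$.
\end{proof}

A \emph{pattern} is a word in $0$, $1$ and a symbol called a hole. A \emph{filling} of it replaces every hole by $0$ or $1$. Let $P_0$ consist of $h_0$ holes, and let
$$P_{k+1}=P_kQ_k,$$
where $Q_k$ is $P_k$ with its first $d_k$ holes filled. Then $P_k$ has length $\ell_k=2^kh_0$ and has $h_k$ holes.

We choose the inserted letters as follows. By Lemma \ref{lem:holes}, we can assign to each pair $(j,s)$ with $s\in\{0,1\}^{h_j}$ its own index $k\ge j$ with $d_k\ge h_j$. At that index, the first $h_j$ inserted letters spell $s$. All other choices are arbitrary. Since $P_j$ is a prefix of $P_k$, every filling of every $P_j$ is then a prefix of some $Q_k$.

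Let $\X$ consist of the bi-infinite words each of whose factors occurs in a filling of some $P_j$. It is a subshift, non-empty by compactness. A filling of $Q_k$ is also a filling of $P_k$. Hence, for every $k$,
\begin{equation}\label{eq:fill}
\text{each factor of $\X$ occurs in a concatenation of fillings of $P_k$.}
\end{equation}

\subsection{Minimality, complexity and frequencies}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
A filling of $P_j$ that is a prefix of $Q_k$ occurs in every filling of $P_{k+1}$. By \eqref{eq:fill}, it occurs in every factor of $\X$ of length $2\ell_{k+1}$. So $\X$ is minimal, and all fillings of all $P_j$ are factors of $\X$.

By \eqref{eq:fill} for $k+1$, a factor of length $\ell_k$ lies in a filling of $P_kQ_k$ or of $Q_kP_k$. Both patterns have $h_{k+1}$ holes, so
$$f(2^k)\le2^{h_k}\le p_\X(\ell_k)\le2(\ell_k+1)2^{h_{k+1}}\le16\,\ell_kf(2^{k+1}).$$
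By monotonicity, $f(n)\preceq p_\X(n)\preceq nf(n)$.

Finally, fix a word $v$. Let $y_k$ be the periodic word obtained by filling all holes of $\cdots P_kP_k\cdots$ with zeros. By \eqref{eq:fill}, a factor of $\X$ of length $n$ differs from some segment of $y_k$ in at most $h_k(n/\ell_k+2)$ places. Each place affects at most $|v|$ occurrences of $v$. So the frequency of $v$ in this factor is within $|v|h_k/\ell_k+o(1)$ of its frequency in $y_k$, uniformly as $n\to\infty$. Since $h_k/\ell_k\to0$, the frequencies of $v$ in long factors converge uniformly to one limit. Integrating against any invariant probability measure shows that this limit is the measure of the cylinder of $v$. Hence the measure is unique.
\end{proof}

\section{Filter dimensions through irrational rotations}

\subsection{Construction}
Let $\theta\in(0,1)$ be irrational. The points $i\theta$ with $|i|\le n$ cut the circle $\mathbb{R}/\Z$ into $2n+1$ arcs. All arcs are taken to be of the form $[x,y)$. Let $F_n$ be the space of $\kk$-valued functions that are constant on each of these arcs, and let $F=\bigcup_nF_n$. Consider the $\Z$-graded skew Laurent algebra
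$$A=\bigoplus_{j\in\Z}FT^j,\qquad TfT^{-1}=f(\,\cdot-\theta).$$
Let $V$ be spanned by $1$, $T$, $T^{-1}$ and $e=\ind_{[0,\theta)}$, and put $W_n=\bigoplus_{|j|\le n}F_nT^j$.

\begin{lem}\label{lem:filtration}
For $n\ge1$ we have $V^n\subseteq W_n\subseteq V^{4n}$.
\end{lem}

\begin{proof}
The first inclusion holds because $V\subseteq W_1$ and $W_nW_m\subseteq W_{n+m}$. The function $T^ieT^{-i}$ jumps by $1$ at $i\theta$ and by $-1$ at $(i+1)\theta$. The jumps of any member of $F_n$ sum to zero. Subtracting a suitable combination of the $T^ieT^{-i}$ with $-n\le i<n$ therefore leaves a constant. So $F_n\subseteq V^{2n+1}$ and $W_n\subseteq V^{3n+1}$.
\end{proof}

Thus $V$ generates $A$. Since $\dim W_n=(2n+1)^2$, the GK-dimension of $A$ is $2$. Let $R(n)$ be the least $r$ such that $1\in W_raW_r$ for all nonzero $a\in W_n$. By the lemma, $Ret(n)\le4R(n)$ and $R(n)\le Ret(4n)$, so we may compute $\fdim(A)$ from $R$.

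\subsection{The return function}
Let $\|x\|$ be the distance from $x$ to $\Z$, and put $\delta(n)=\min_{1\le i\le n}\|i\theta\|$. We use the following standard facts \cite{Khi} on the convergents $p_k/q_k$ of $\theta$. They are in lowest terms, and for $k\ge1$ and $q_k\le n<q_{k+1}$,
\begin{equation}\label{eq:cf}
\Big|\theta-\frac{p_k}{q_k}\Big|<\frac1{q_k^2},\qquad \frac1{2q_{k+1}}<\delta(n)=\|q_k\theta\|<\frac1{q_{k+1}}.
\end{equation}

\begin{prop}\label{prop:return}
For $n\ge q_1$ we have $2R(n)+1\ge1/\delta(n)$ and $R(n)\le8/\delta(2n)$. In particular, $A$ is simple.
\end{prop}

\begin{proof}
Some arc $I$ of length $\delta(n)$ has endpoints $0$ and $i\theta$ with $1\le i\le n$, so $\ind_I\in W_n$. The coefficients of any element of $W_r\ind_IW_r$ vanish outside the arcs $I+j\theta$ with $|j|\le r$. If this element is $1$, those arcs cover the circle, and $(2r+1)\delta(n)\ge1$.

For the upper bound, let $q=q_k\le2n<q_{k+1}=Q$ and $\delta=\delta(2n)=\|q\theta\|$. Take $0\ne a=\sum_{|i|\le n}f_iT^i\in W_n$. Some $f_j$ equals a constant $c\ne0$ on one of the arcs defining $F_n$. This arc has length at least $\delta$. Let $I$ be its initial subarc of length $\delta$. As $\delta\equiv\pm q\theta\pmod 1$, we have $\ind_I\in F_{3n}$. Moreover, $I$ is disjoint from $I+i\theta$ for $0<|i|\le2n$. Therefore
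$$\ind_I\,aT^{-j}\,\ind_I=c\,\ind_I.$$

By \eqref{eq:cf}, the points $i\theta$ with $0\le i<Q$ lie within $1/Q$ of the points $ip_{k+1}/Q$, which are all the multiples of $1/Q$. So the translates by these $i\theta$ of any arc of length $3/Q$ cover the circle. Since $6\delta>3/Q$, such an arc is contained in $\bigcup_{s=0}^5(I+s\delta)$. It follows that the arcs $I+i\theta$ with $|i|\le6Q$ cover the circle. Their indicators lie in $F_{8Q}$, so we can partition the circle into sets $E_i\subseteq I+i\theta$ with $\ind_{E_i}\in F_{8Q}$. Then
$$1=\sum_{|i|\le6Q}\ind_{E_i}T^i\,\ind_I\,T^{-i}=c^{-1}\sum_{|i|\le6Q}\big(\ind_{E_i}T^i\big)\,a\,\big(\ind_{I-j\theta}T^{-i-j}\big).$$
Both factors in parentheses lie in $W_{8Q}$. Hence $R(n)\le8Q<8/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filter}]
By Proposition \ref{prop:return} and \eqref{eq:cf},
$$\fdim(A)=\limsup_{n\to\infty}\frac{\log(1/\delta(n))}{\log n}=\limsup_{k\to\infty}\frac{\log q_{k+1}}{\log q_k}.$$
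Choose the partial quotients of $\theta$ recursively so that $q_{k+1}=\lceil q_k^{\alpha-1}\rceil q_k+q_{k-1}$. Then $q_k^\alpha\le q_{k+1}\le3q_k^\alpha$, and $\fdim(A)=\alpha$.
\end{proof}

\end{document}
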